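# A short proof that 4-connected triangulations with few 4-separators have exponentially many Hamiltonian cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Lo and Qian states that, for fixed $c<1/324$, every 4-connected planar or projective planar triangulation with $n$ vertices and at most $cn$ 4-separators has $2^{\Omega(n)}$ Hamiltonian cycles. We give a short proof, valid for every $c<1/12$. Apart from Euler's formula and basic topology, it uses only the Hamiltonicity theorems of Tutte and of Thomas and Yu.

## 1. Introduction

Graphs are simple. A *triangulation* is a graph embedded in the sphere or the projective plane so that every face is a disc bounded by a triangle. A *$k$-separator* is a set of $k$ vertices whose removal disconnects the graph. We write $h(G)$ for the number of Hamiltonian cycles of $G$.

**Previous results.** Hakimi, Schmeichel and Thomassen [3] conjectured that $h(G)\ge 2(n-2)(n-4)$ for every 4-connected planar triangulation on $n$ vertices. The double wheel attains this value, and Liu, Wang and Yu [4] proved a quadratic lower bound. Alahmadi, Aldred and Thomassen [1] obtained $h(G)=2^{\Omega(n)}$ for 5-connected planar and projective planar triangulations. After work of Lo [6] and of Liu and Yu [5], Lo and Qian [7, Theorem 2] extended the exponential bound to 4-connected triangulations with at most $cn$ 4-separators, for any fixed $c<1/324$. I know of no later improvement or simpler proof of their theorem.

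**Theorem.** *Let $G$ be a 4-connected planar or projective planar triangulation with $n$ vertices, of which $p$ lie in 4-separators. For every integer $d\ge4$,*
$$
h(G)\ \ge\ \exp\left(\frac1{d^4}\Big(n-3p-\frac{6n}{d-3}\Big)\right).
$$

If $G$ has at most $cn$ 4-separators, then $p\le 4cn$. For fixed $c<1/12$, a large constant $d$ therefore gives $h(G)=2^{\Omega(n)}$. In the range $c<1/324$ of Lo and Qian, $d=12$ gives $h(G)\ge \exp(n/70000)$.

**What is new.** We keep the counting idea of [1]: find many edge sets $F$ such that $G-F$ is Hamiltonian, while any one Hamiltonian cycle avoids only an exponentially small fraction of them.

In [7], following [1], the sets $F$ come from an independent set that is thinned three times, to control 4-cycles, 5-cycles and "diamond-6-cycles". The thinning uses families of homotopic curves and a minimal-disc argument.

Here each deleted edge lies in a face with a second edge whose two ends have bounded degree. We show that it suffices for these second edges to form an **induced matching**, which one greedy choice guarantees. This replaces all three thinning lemmas and the homotopy lemma behind them. Colouring and Ringel's genus formula are not needed either.

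The projective plane needs one further step, a single vertex split. This step handles a case overlooked in the arXiv version of [7] (see Section 4).

We use the following classical result. See [2, Section 1] for a discussion of this form with a prescribed edge.

**Theorem H** (Tutte [9, 10]; Thomas and Yu [8]). *Every edge of a 4-connected planar or projective planar graph lies in a Hamiltonian cycle.*

**Standard facts.** Let $G$ be a 4-connected triangulation on $n$ vertices. Write $N[v]$ for the set consisting of $v$ and its neighbours. The edges opposite $v$ in the faces at $v$ form a cycle through all neighbours of $v$, the *link* of $v$. Each edge lies in two faces. Their third vertices are distinct, and we call them the *apexes* of the edge.

* **(E)** By Euler's formula, $G$ has $3n-6$ or $3n-3$ edges. In particular $G\neq K_5$, so $n\ge 6$. Also by Euler's formula, a bipartite subgraph with $m$ vertices has at most $2m$ edges.
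* **(T)** On the sphere, every triangle of $G$ is facial. On the projective plane, any two nonfacial triangles share a vertex. Indeed, a contractible nonfacial triangle would be a 3-separator, and any two noncontractible cycles in the projective plane meet.

## 2. Deleting edges

Let $G$ be a 4-connected triangulation. Call an edge set $F=\{e_1,\dots,e_k\}$ *admissible* if we can write $e_i=v_ix_i$, with apexes $s_i$ and $t_i$, so that:

* **(A)** $G-e_i$ is 4-connected for every $i$;
* **(B)** $v_1s_1,\dots,v_ks_k$ form an induced matching, that is, $v_j,s_j\notin N[v_i]\cup N[s_i]$ whenever $j\ne i$.

Since $v_j$ is an end of $e_j$, condition (B) implies that
$$
e_i\text{ is the only edge of }F\text{ with both ends in }N[v_i]\cup N[s_i]. \tag{1}
$$

Call $e_i$ *twisted* if $s_i$ and $t_i$ are adjacent. In that case the triangle $v_is_it_i$ is nonfacial, since otherwise the link of $v_i$ would be the triangle $s_ix_it_i$ and $v_i$ would have degree 3. So on the sphere no edge is twisted, by (T).

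**Lemma 1.** *If $F$ is admissible and has at most one twisted edge, then $G-F$ is 4-connected.*

*Proof.* Suppose that $G-F-K$ is disconnected for a set $K$ of at most three vertices. By (A) and the 4-connectivity of $G$, at least two edges $e_i,e_j$ of $F$ join different components of $G-F-K$. We may assume that $e_i$ is not twisted.

By (1), the paths $v_is_ix_i$, $v_it_ix_i$ and $v_js_jx_j$ lie in $G-F$. Their middle vertices must therefore lie in $K$. These vertices are distinct by (B), so $K=\{s_i,t_i,s_j\}$.

Neither $t_i$ nor $s_j$ is adjacent to $s_i$, so the link of $s_i$ avoids $K$. This cycle contains $e_i$ and, by (1), no other edge of $F$. Hence it contains a path in $G-F-K$ between the ends of $e_i$, a contradiction. ∎

**Lemma 2.** *If $F$ is admissible, then $G-F$ is Hamiltonian.*

*Proof.* If no edge is twisted, apply Lemma 1 and Theorem H. This settles the planar case. So suppose that $e_1$ is twisted, and write $v,s,t$ for $v_1,s_1,t_1$.

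As $vst$ is nonfacial, $v$ and $s$ divide the link of $t$ into two paths $P'$ and $P''$, each with an inner vertex. Split $t$ into two adjacent vertices $t'$ and $t''$, joining $t'$ to all vertices of $P'$ and $t''$ to all vertices of $P''$. This gives a triangulation $G'$ of the same surface, in which $vst'$ and $vst''$ are nonfacial triangles.

Only the edges $tv$ and $ts$ are duplicated by the split. By (1), no edge of $F$ joins $t$ to a vertex of $N[v]$. So we may regard $F$ as a set of edges of $G'$. For the same reason, $t'$ has at least four neighbours in $G'-F$, namely $t''$, $v$, $s$ and the vertex following $v$ on $P'$. Likewise $t''$ has at least four neighbours in $G'-F$.

We check that Lemma 1 applies to $F$ in $G'$.

* *Condition (A).* Let $K$ be a set of at most three vertices, and put $H=G'-e_i-K$. If $K$ contains both or neither of $t',t''$, then $H$ is connected: after contracting $t't''$, if present, it is $G-e_i$ minus at most three vertices. If $K$ contains only $t'$, say, then $H-t''$ is $G-e_i$ minus at most three vertices, and $t''$ has a neighbour in it. So $H$ is again connected. Thus $G'-e_i$, and hence $G'$, is 4-connected.
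* *Condition (B).* By (B) in $G$, the vertex $t$ is none of the $v_i$ or $s_i$. So the induced matching is unchanged, and $s_i$ is still an apex of $e_i$.
* *Only $e_1$ can be twisted in $G'$.* A twisted $e_i$ with $i\ne1$ would give a nonfacial triangle containing $v_i$ and $s_i$. This triangle avoids $v$ and $s$ by (B), and contains at most one of $t',t''$. It is therefore disjoint from $vst'$ or from $vst''$, contrary to (T).

Hence $G'-F$ is 4-connected. By Theorem H it has a Hamiltonian cycle through $t't''$. Contracting this edge gives a Hamiltonian cycle of $G-F$. ∎

## 3. Proof of the Theorem

Let $X$ be the set of vertices that lie in a 4-separator or have degree greater than $d$. All degrees are at least 4, and $\sum_v(\deg v-4)\le 2n$ by (E). Hence
$$
|X|\le p+\frac{2n}{d-3}. \tag{2}
$$
We may assume $n>3|X|$, since otherwise the claimed bound is at most 1 and follows from Theorem H.

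Let $Y$ be the set of vertices outside $X$ with at least three neighbours in $X$. Applying (E) to the edges between $X$ and $Y$ gives $3|Y|\le 2(|X|+|Y|)$, so $|Y|\le 2|X|$. Call the vertices outside $X\cup Y$ *good*. There are at least $n-3|X|$ of them.

Call an edge *usable* if it has an apex outside $X$. Every good vertex $v$ has the following properties.

**(a)** *$\deg v\ge5$.* Otherwise its four neighbours would form a 4-separator, as $n\ge6$, and so would all lie in $X$.

**(b)** *$G-vx$ is 4-connected for every edge $vx$.* Let $K$ be a set of at most three vertices. The graph $G-(K\cup\{v\})$ is connected, because $G$ is 4-connected and $v$ lies in no 4-separator. By (a), $v$ has a neighbour other than $x$ in this graph. So $G-vx-K$ is connected.

**(c)** *Every Hamiltonian cycle contains a usable edge at $v$.* The apexes of $vx$ are the two neighbours of $x$ on the link of $v$. The link has length at least 5, so distinct edges at $v$ have distinct pairs of apexes. Since $v$ has at most two neighbours in $X$, at most one edge at $v$ is not usable.

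The graph $G-X$ has maximum degree at most $d$. So a ball of radius 3 in it has at most $1+d+d(d-1)+d(d-1)^2\le d^3$ vertices. Greedily choose good vertices $v_1,\dots,v_k$ at pairwise distance at least 4 in $G-X$, with
$$
k\ge \frac{n-3|X|}{d^3}. \tag{3}
$$

For each $i$ independently, choose a usable edge $e_i$ at $v_i$ uniformly at random, and let $s_i$ be an apex of $e_i$ outside $X$. The set $F=\{e_1,\dots,e_k\}$ is always admissible. Condition (A) follows from (b). A failure of (B) would give a path of length at most 3 in $G-X$ between two of the $v_i$. So, by Lemma 2, every outcome $F$ is avoided by some Hamiltonian cycle of $G$.

By (c), a fixed Hamiltonian cycle contains $e_i$ with probability at least $1/d$. It therefore avoids $F$ with probability at most $(1-1/d)^k\le\exp(-k/d)$. The union bound gives
$$
1\le h(G)\exp(-k/d).
$$
Together with (2) and (3), this proves the Theorem. ∎

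## 4. Why the vertex split is there

This section is not part of the proof. It shows that Lemma 1 fails if two twisted edges are allowed.

Take the vertex set $\mathbb Z_{41}\cup\{u\}$, with faces $\{i,i+1,i+2\}$ and $\{u,i,i+2\}$ for $i\in\mathbb Z_{41}$. This is a Möbius band with its boundary coned off, so it is a triangulation $G$ of the projective plane. It is 5-connected, being the square of a cycle together with a universal vertex.

The set $F=\{\{0,2\},\{20,22\}\}$ is admissible, with $(v_1,s_1)=(0,1)$, $(v_2,s_2)=(20,21)$ and $t_1=t_2=u$. Both edges are twisted, and $\{u,1,21\}$ is a 3-separator of $G-F$.

The set $S=\{0,20\}$ satisfies all hypotheses of Lemma 8 in the arXiv version of [7]. That lemma, whose proof is omitted there, asserts that this $G-F$ is 4-connected. The assertion thus fails on the projective plane. The main theorem of [7] nevertheless holds as stated, by the proof above.

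## References

1. A. Alahmadi, R. E. L. Aldred and C. Thomassen, Cycles in 5-connected triangulations, *J. Combin. Theory Ser. B* 140 (2020), 27–44.
2. M. N. Ellingham and E. A. Marshall, Criticality of counterexamples to toroidal edge-hamiltonicity, arXiv:1312.1379.
3. S. L. Hakimi, E. F. Schmeichel and C. Thomassen, On the number of Hamiltonian cycles in a maximal planar graph, *J. Graph Theory* 3 (1979), 365–370.
4. X. Liu, Z. Wang and X. Yu, Counting Hamiltonian cycles in planar triangulations, arXiv:2105.07551.
5. X. Liu and X. Yu, Number of Hamiltonian cycles in planar triangulations, arXiv:2104.04898.
6. O.-H. S. Lo, Hamiltonian cycles in 4-connected plane triangulations with few 4-separators, *Discrete Math.* 343 (2020), 112126.
7. O.-H. S. Lo and J. Qian, Hamiltonian cycles in 4-connected planar and projective planar triangulations with few 4-separators, arXiv:2104.12481 (April 2021).
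8. R. Thomas and X. Yu, 4-connected projective-planar graphs are Hamiltonian, *J. Combin. Theory Ser. B* 62 (1994), 114–132.
9. W. T. Tutte, A theorem on planar graphs, *Trans. Amer. Math. Soc.* 82 (1956), 99–116.
10. W. T. Tutte, Bridges and Hamiltonian circuits in planar graphs, *Aequationes Math.* 15 (1977), 1–33.
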